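\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[hmargin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fusp}{\mathfrak{usp}}
\newcommand{\fosp}{\mathfrak{osp}}
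\newcommand{\eM}{\mathscr{M}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\NW}{\mathrm{NW}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}
\title{Killing superalgebras with extended supersymmetry in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We classify the filtered deformations of the graded subalgebras of odd
  dimension $4N$ of the four-dimensional $N$-extended Poincar\'e
  superalgebra with R-symmetry $\fu(N)$, for every $N\neq2$. Up to the
  choice of isotropy algebra there are $3\lfloor N/2\rfloor+4$ nontrivial
  deformations if $N$ is odd, and two more if $N$ is even. The relevant
  Spencer cohomology group is the space of two-forms on the spinor
  module, and it defines a Killing spinor equation. We prove that a
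  Lorentzian four-manifold on which this equation has more than $2N$
  independent solutions is locally homothetic to one of six symmetric
  spaces, and that $4N-1$ solutions imply $4N$ locally, whereas $4N-2$ do
  not. We also classify the backgrounds with $4N$ solutions. They realise
  all the deformations, and they include a family of plane waves with
  $\lfloor N/2\rfloor$ moduli, of which for $N\geq3$ only finitely many
  come from a deformation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Supersymmetric localisation \cite{Pestun} has made it important to know
which curved spacetimes can carry a rigidly supersymmetric field theory.
The usual way to find them, due to Festuccia and Seiberg \cite{FS}, is to
freeze the fields of an off-shell supergravity theory. This works well
with four or eight supercharges. With more supercharges, off-shell
formulations become scarce, and a method that does not need them is
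desirable.

Such a method was applied to unextended supersymmetry in four dimensions
by de~Medeiros, Figueroa-O'Farrill and Santi \cite{dMFS}. They showed
that the supersymmetry algebra of a background, its \emph{Killing
superalgebra}, is a filtered deformation of a subalgebra of the
Poincar\'e superalgebra. They then classified the deformations of maximal
odd dimension for $N=1$ without R-symmetry. In this paper we allow
R-symmetry and any $N\neq2$. On the geometric side we also weaken the
hypothesis of maximal supersymmetry to more than half.

We now state the problem. Let $V$ be the space of Hermitian $2\times2$
matrices, with the Lorentzian inner product $\eta(v,v)=\det v$. Let $S$
be the space of complex $2\times N$ matrices, regarded as a real vector
space of dimension $4N$. The \emph{$N$-extended Poincar\'e superalgebra}
is
\[
  \fp=\fp_{-2}\oplus\fp_{-1}\oplus\fp_0
     =V\oplus S\oplus\bigl(\fso(V)\oplus\fu(N)\bigr),
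  \qquad \fso(V)=\fsl(2,\CC),
\]
where for $(A,a)\in\fp_0$, $s\in S$ and $v\in V$
\begin{equation}\label{eq:poincare}
  [(A,a),s]=As-sa,\qquad [(A,a),v]=Av+vA^\dagger,\qquad
  [s,s]=\kappa(s,s)=ss^\dagger,
\end{equation}
and $V$ is central in $\fp_-=V\oplus S$. A \emph{filtered deformation} of
a graded subalgebra $\fa\subset\fp$ is a Lie superalgebra, filtered by
$\ZZ_2$-graded subspaces, whose associated graded superalgebra is $\fa$.
It is \emph{maximally supersymmetric} if $\fa_{-1}=S$, so that
$\fa=V\oplus S\oplus\fh$ for a subalgebra $\fh\subset\fp_0$. We want to
find all of these.

The plan of the paper is the following. In Section~\ref{sec:spencer} we
show that the Spencer cohomology group $H^{2,2}(\fp_-,\fp)$ is
$\wedge^2S^*$ for $N\neq2$ (Proposition~\ref{prop:H22}). In
Section~\ref{sec:killing} we use it to define Killing spinors. We prove
there (Theorem~\ref{thm:high}) that more than $2N$ Killing spinors force
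the metric to be locally homothetic to one of
\begin{equation}\label{eq:six}
  \RR^{1,3},\qquad \AdS_4,\qquad \AdS_3\times\RR,\qquad
  \AdS_2\times\Sph^2,\qquad \RR\times\Sph^3,\qquad \NW_4,
\end{equation}
where $\AdS_2$ and $\Sph^2$ have equal radii and $\NW_4$ is the
Nappi--Witten plane wave. In Section~\ref{sec:flat} we show that $4N-1$
Killing spinors make the defining connection flat
(Theorem~\ref{thm:gap}), and we classify the flat connections
(Theorem~\ref{thm:flat}). In Section~\ref{sec:def} we classify the
maximally supersymmetric filtered deformations and realise them
geometrically. The outcome is Theorem~\ref{thm:final}, our main result.
Section~\ref{sec:conclusions} lists what remains open, and the Appendix
contains our conventions and three lemmas of linear algebra.

Several parts of this picture were known. The case $N=1$,
$\fh\subset\fso(V)$ of Theorem~\ref{thm:final} is
\cite[Theorem~14]{dMFS}; for $N=1$ backgrounds with R-symmetry see
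\cite{FS,CKMTZ,LMR}. For $N=2$ the Killing spinor equation admits an
additional two-form. The backgrounds with eight supercharges were
classified in superspace by Butter, Inverso and Lodato \cite{BIL}, and we
do not treat this additional field. For $N\geq3$ we know of no earlier
classification, although there are many examples. The irreducible
components of $\wedge^2S^*$ match the dimension-one torsions of Howe's
$\mathrm U(N)$ superspace \cite{Howe} in the conformally flat case.
Koning, Kuzenko and Raptakis \cite{KKR} describe that case for all $N$
and study its $\AdS_4$ solution. Maxfield \cite{Maxfield} discusses
backgrounds of $N=4$ conformal supergravity, without attempting a
classification. The semisimple superalgebras that we meet for $N=4$
appear among the half-BPS subalgebras of $\mathfrak{psu}(2,2|4)$ in
\cite{DEGKS}. In three dimensions the Spencer cohomology has recently
been computed for all $N$, with the maximally supersymmetric backgrounds
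classified for $N\leq2$ \cite{dMF3}.

Theorem~\ref{thm:high} starts from a dimension count in the spirit of the
homogeneity theorem \cite{FH}, whose conclusion it strengthens in the
present setting. Theorem~\ref{thm:gap} is an analogue, off shell and for
all $N$, of a result of Gran, Gutowski and Papadopoulos on $N=1$
supergravity \cite{GGP}. The use of the kernel of $\kappa$ to constrain
deformations is due to Figueroa-O'Farrill and Santi \cite{FSalg}. Beckett
\cite{Beckett1,Beckett2} has developed that theory in general, including
R-symmetry. Proposition~\ref{prop:triple} is a version of it adapted to
our case, based on the classical construction of a Lie superalgebra from
a triple system \cite{FF}.

\section{Spencer cohomology}\label{sec:spencer}

Infinitesimal filtered deformations are governed by generalised Spencer
cohomology \cite{CK}. In this section we describe $H^{2,2}(\fp_-,\fp)$ as
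a space of triple products on $S$, and then compute it. The notation of
the Appendix is in force throughout.

\subsection{Preliminaries}

A $2$-cochain of degree $2$ consists of linear maps
$\alpha:\wedge^2V\to V$, $\beta:V\to\End S$ and
$\gamma:\odot^2S\to\fp_0$. It is a cocycle if
\begin{equation}\label{eq:cocycle}
  \alpha(v,\kappa(s,s))=\gamma(s,s)\cdot v+2\kappa(\beta_vs,s)
  \qquad\text{and}\qquad
  \gamma(s,s)s+\beta_{\kappa(s,s)}s=0 .
\end{equation}
The coboundary of $\psi:V\to\fp_0$ has
$\alpha(v,w)=\psi_v\cdot w-\psi_w\cdot v$, $\beta=\psi$ and
$\gamma=-\psi\circ\kappa$.

Let $\fD$ be the kernel of the surjection $\kappa:\odot^2S\to V$. Let
$\eM$ be the space of linear maps $\mu:\odot^2S\to\End S$ such that
\begin{enumerate}[label=(M\arabic*)]
\item $\mu(s,s)s=0$ for all $s\in S$;
\item $\mu(\fD)\subset\fp_0$;
\item $\kappa(\mu(\omega)\omega')$ is skewsymmetric in
  $\omega,\omega'\in\odot^2S$.
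\end{enumerate}

\begin{lemma}\label{lem:M}
  The assignment $\mu=\beta\circ\kappa+\gamma$ induces an isomorphism
  $H^{2,2}(\fp_-,\fp)\cong\eM$. The same holds if $\fp_0$ is replaced by
  $\fso(V)$ on both sides.
\end{lemma}

\begin{proof}
  Condition (M2) holds for every cochain, and (M1) is the second equation
  in \eqref{eq:cocycle}. The first equation can be written
  \begin{equation}\label{eq:alpha}
    \alpha(\kappa(\omega),\kappa(\omega'))=\kappa(\mu(\omega)\omega')
    -\gamma(\omega)\cdot\kappa(\omega')+\gamma(\omega')\cdot\kappa(\omega),
  \end{equation}
  and it implies (M3). Coboundaries give $\mu=0$. If a cocycle gives
  $\mu=0$, then $\beta$ takes values in $\fp_0$, and by \eqref{eq:alpha}
  the cocycle is the coboundary of $\beta$.

  Given $\mu\in\eM$, extend $\mu|_\fD$ to a map
  $\gamma:\odot^2S\to\fp_0$ and define $\beta$ by
  $\beta\circ\kappa=\mu-\gamma$. The right-hand side of \eqref{eq:alpha}
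  is skewsymmetric and vanishes for $\omega\in\fD$, so it defines
  $\alpha$.
\end{proof}

\subsection{The cohomology group $H^{2,2}(\fp_-,\fp)$}

We identify $\wedge^2S^*$ with the real-linear maps $\Phi:S\to S$ which
are skewsymmetric for $\langle s,t\rangle=\operatorname{Re}\tr(s^\dagger t)$.
For such a map put $h(s,t)=\Phi(s)^\dagger t-s^\dagger\Phi(t)$ and
\begin{equation}\label{eq:betagamma}
  \beta^\Phi_v=-v\Phi,\qquad
  \gamma^\Phi(s,s)=\bigl(s\Phi(s)^\dagger,\,h(s,s)\bigr).
\end{equation}
The trace of $s\Phi(s)^\dagger$ is imaginary and $h(s,s)$ is
anti-Hermitian, so $\gamma^\Phi$ takes values in $\fp_0$. The associated
triple product is
\begin{equation}\label{eq:mu}
  \mu^\Phi(s,s)t=s\,h(s,t)-t\,h(s,s).
\end{equation}

\begin{proposition}\label{prop:H22}
  For every $N$ the cochain \eqref{eq:betagamma}, with $\alpha=0$, is a
  cocycle, and $\Phi\mapsto\mu^\Phi$ is injective. If $N\neq2$, it is an
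  isomorphism $\wedge^2S^*\cong H^{2,2}(\fp_-,\fp)$.
\end{proposition}

\begin{proof}
  We have
  $2\kappa(\beta^\Phi_vs,s)=-v\Phi(s)s^\dagger-s\Phi(s)^\dagger v
  =-\gamma^\Phi(s,s)\cdot v$, and \eqref{eq:mu} vanishes for $t=s$. This
  proves \eqref{eq:cocycle}.

  Suppose that $\mu^\Phi=0$, and take $s=u\xi\neq0$ with
  $\xi\xi^\dagger=1$. Multiplying \eqref{eq:mu} by $u^\perp$ gives
  $h(s,s)=0$. Then \eqref{eq:mu} gives
  $u^\dagger\Phi(t)=\xi\Phi(s)^\dagger t$, so $\Phi$ is left
  multiplication by a matrix $k$, necessarily anti-Hermitian. Now
  $h(s,s)=0$ says that $u^\dagger ku=0$ for all $u$. Hence $\Phi=0$.

  It remains to prove $\dim\eM\leq\dim\wedge^2S^*=8N^2-2N$, for which we
  complexify. Write $S_\CC=S_+\oplus S_-$, with $2\times N$ matrices
  $x,z\in S_+$ and $N\times2$ matrices $y,y'\in S_-$. Then
  $\kappa(x,y)=\frac12xy$ and $\kappa(S_\pm,S_\pm)=0$. An element of
  $(\fp_0)_\CC$ is a triple $(A,A',a)\in\fsl_2\oplus\fsl_2\oplus\fgl_N$,
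  acting by $x\mapsto Ax-xa$ and $y\mapsto ay+yA'$. The centre of
  $\fu(N)$ splits $\eM_\CC$ into subspaces of charge $0$, $\pm2$ and
  $\pm4$, and opposite charges are complex conjugate. An element of
  charge $4$ has $\mu(S_+,S_+)S_+\subset S_-$ as its only component, so
  it vanishes by (M2).

  In charge $2$, by (M2), the only components are
  \[
    \mu(x,x)=(A_x,A'_x,a_x)\qquad\text{and}\qquad
    \mu(x,y)z=-\tfrac12b(xy,z)\in S_-,
  \]
  with $b$ bilinear. Condition (M1) reads
  \begin{equation}\label{eq:charge2}
    A_xx=xa_x,\qquad a_xy+yA'_x=b(xy,x).
  \end{equation}
  In charge $0$, (M2) gives $\mu(S_\pm,S_\pm)=0$. The map $\mu(x,y)$
  preserves $S_\pm$, and (M1) reads $\mu(x,y)x=\mu(x,y)y=0$.

  \emph{The case $N=1$.} In charge $2$, (M3) gives
  $A_xv+vA'_x=x\,b(v,x)$ for all $v\in\Mat_2(\CC)$. Here $a_x$ is a
  number, and $x^\perp A_x=-a_xx^\perp$ by \eqref{eq:charge2} and
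  $\tr A_x=0$. Multiplying by $x^\perp$ we get
  $x^\perp v(A'_x-a_x)=0$. Since $A'_x$ is traceless, $a_x=0$. As
  $\fD_\CC=\odot^2S_+\oplus\odot^2S_-$, every $\mu\in\eM$ therefore has
  $\mu(\fD)\subset\fso(V)$. By Lemma~\ref{lem:M}, $\eM$ is the group
  $H^{2,2}$ of the $N=1$ superalgebra without R-symmetry. That group is
  $2\RR\oplus V$ by \cite[Proposition~3]{dMFS}, of the required dimension
  $6$.

  \emph{The case $N\geq3$, charge $2$.} Choose a column $r\neq0$ with
  $xr=0$ and put $y=r\lambda$ in \eqref{eq:charge2}. We find that every
  row $\lambda$ is an eigenvector of $A'_x$, so $A'_x=0$. Define an
  $N\times2$ matrix $B(x)$, linear in $x$, by $B(x)u=b(ue_1^T,x)e_1$.
  Taking $y=re_1^T$ with $r$ arbitrary gives $a_x=B(x)x$. For $x$ of rank
  two, and hence for all $x$, \eqref{eq:charge2} now gives $A_x=xB(x)$
  and $b(v,x)=B(x)v$. Thus $\mu$ is determined by the bilinear form
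  $\tr(zB(x))$ on $S_+$, which is skewsymmetric because $\tr A_x=0$. So
  each of the charges $\pm2$ has dimension at most $N(2N-1)$.

  \emph{The case $N\geq3$, charge $0$.} By (M2) there are bilinear maps
  $A$, $a$ and $b$, with values in $\fgl_2$, $\fgl_N$ and $S_+$, such
  that
  \[
    \mu(x,y)z=A(x,y)z-z\,a(x,y)+b(xy,z).
  \]
  Expand $b(u\lambda,u'\xi)=\sum_kb^k_\lambda(u,u')\,\xi C_k$ in a basis
  $C_0=1,C_1,\dots$ of $\fgl_N$. Multiplying $\mu(x,y)x=0$ by $u^\perp$,
  for $x=u\xi$, shows that $u^\perp b(u\lambda,u\xi)$ is a multiple of
  $\xi$ for all $\xi$. Hence $u^\perp b^k_\lambda(u,u)=0$ for $k\geq1$.
  By Lemma~\ref{lem:bilinear},
  $b^k_\lambda(u,u')=u\,p^k_\lambda(u')+u'q^k_\lambda(u)$ for $k\geq1$.
  We absorb the term $k=0$ into $A$ and the terms $q^k$ into $a$. What
  remains has the form $b(v,z)=vG(z)$, for a linear map $G:S_+\to S_+$.

  The same multiplication now gives $u^\perp A(u\xi,y)u=0$. By
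  Lemma~\ref{lem:bilinear}, $A(x,y)=xH(y)$ for a linear map
  $H:S_-\to S_-$, up to a scalar which we absorb into $a$. Fix $y$ and
  let $c(x)=a(x,y)-H(y)x-yG(x)$. Then $xc(x)=0$, so $xc(z)+zc(x)=0$.
  Taking $z=u\xi$ and multiplying by $u^\perp$ gives $c=0$. This proves
  the first of the formulae
  \begin{align*}
    \mu(x,y)z&=x\,\theta(y,z)-z\,\theta(y,x), &
      \theta(y,x)&=H(y)x+yG(x),\\
    \mu(x,y)y'&=\theta'(y,x)y'-\theta'(y',x)y, &
      \theta'(y,x)&=H'(y)x+yG'(x),
  \end{align*}
  and the second follows by transposing all matrices in the argument.

  Now let $x=u\xi$ and $y=r\lambda$ with $\xi r=0$. Such pairs span the
  kernel of $x\otimes y\mapsto xy$. By (M2) the $\fgl_N$-components of
  the two formulae agree for them, that is,
  \begin{equation}\label{eq:match}
    (H-H')(y)\,x+y\,(G-G')(x)=\tfrac12\tr\bigl(xH(y)-G'(x)y\bigr)\,1_N .
  \end{equation}
  The left-hand side has rank at most $2<N$, so both sides vanish. It
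  follows that $(H-H')(r\lambda)u$ is a multiple of $r$ for all $r$.
  Hence $(H-H')(y)=yk$ for some $k\in\fgl_2$, and then $(G-G')(x)=-kx$.
  Therefore $\theta'=\theta$, and we may take $H'=H$ and $G'=G$. With
  this choice the vanishing of the right-hand side of \eqref{eq:match}
  says that $\tr(xH(y)-G(x)y)=2\tr(k'xy)$ identically, for some
  $k'\in\fgl_2$. Replacing $H(y)$ by $H(y)-yk'$ and $G(x)$ by $G(x)+k'x$
  leaves $\theta$ unchanged and makes $\tr(xH(y))=\tr(G(x)y)$. So $G$
  determines $\mu$, and charge $0$ has dimension at most $4N^2$.

  The total is at most $2N(2N-1)+4N^2=8N^2-2N$, as required.
\end{proof}

\section{Killing spinors}\label{sec:killing}

Following \cite{dMFS}, we read $\beta^\Phi$ as a Killing spinor equation.
In this section we find the metrics for which it has more than half the
maximal number of solutions. Here and in Section~\ref{sec:flat}, $N\geq1$
is arbitrary.

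\subsection{Preliminaries}

Let $(M,g)$ be a connected, time-oriented Lorentzian spin four-manifold
with a Hermitian vector bundle of rank $N$ carrying a unitary connection.
Twisting the half-spinor bundle gives a bundle $S(M)$ with fibre $S$. We
write $\nabla$ for its connection and $F$ for the $\fu(N)$-part of the
curvature.

\begin{definition}
  A \emph{background} consists of these data and an arbitrary section
  $\Phi$ of $\wedge^2S(M)^*$. Its \emph{Killing spinors} are the sections
  $\varepsilon$ of $S(M)$ with
  \[
    D_X\varepsilon:=\nabla_X\varepsilon+X\Phi(\varepsilon)=0
  \]
  for all vector fields $X$. They form a real vector space
  $\fk_{\bar1}$, of dimension at most $4N$.
\end{definition}

This includes the equation of \cite{dMFS}. Indeed, in the notation of
that paper,
$\beta_v=v\cdot(a+b\,\mathrm{vol}+\varphi\cdot\mathrm{vol})
+3\eta(\varphi,v)\,\mathrm{vol}$. The first term has the form $-v\Phi$,
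and the second is a $\fu(1)$ connection.

The Dirac current $K=\varepsilon\varepsilon^\dagger$ of a Killing spinor
satisfies $g(K,K)\geq0$ everywhere. By \eqref{eq:cocycle},
\begin{equation}\label{eq:nablaK}
  \nabla_XK=-\gamma^\Phi(\varepsilon,\varepsilon)\cdot X,
\end{equation}
so $K$ is a Killing vector field.

We use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
decompose the Riemann tensor as
\[
  R(X,Y)=W(X,Y)+X\wedge PY+PX\wedge Y,
\]
where $W$ is the Weyl tensor and $P$ the Schouten endomorphism. By
\eqref{eq:wedge}, the last two terms act on spinors as
$\frac12(X\widetilde{PY}-Y\widetilde{PX})$. The terms in the curvature of
$D$ which involve $\Phi$ are
$Y\nabla_X\Phi-X\nabla_Y\Phi+[X\Phi,Y\Phi]$. Since $\Phi^*=-\Phi$, we
obtain
\begin{equation}\label{eq:RD}
  R^D(X,Y)=W(X,Y)+F(X,Y)+YT_X-XT_Y,\qquad
  T_X=\nabla_X\Phi+\Phi^*X\Phi-\tfrac12\widetilde{PX}.
\end{equation}
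The first term of $T_X$ is skewsymmetric and the other two are symmetric.

\subsection{Highly supersymmetric backgrounds}

\begin{theorem}\label{thm:high}
  If $\dim\fk_{\bar1}>2N$, then $(M,g)$ is conformally flat and locally
  symmetric. It is locally homothetic to one of the six spaces
  \eqref{eq:six}.
\end{theorem}

\begin{proof}
  Fix any $o\in M$ and let $S'\subset S$ be the space of values of
  Killing spinors at $o$. The curvature \eqref{eq:RD} annihilates $S'$,
  so $W=0$ by Lemma~\ref{lem:curv}(c). By the second Bianchi identity,
  $\nabla P$ is then totally symmetric.

  For each $u\neq0$, the space $S'$ meets the $2N$-dimensional space of
  matrices $u\xi$ nontrivially. Hence \emph{every} future null vector
  $k=uu^\dagger$ at $o$ is the value of the Dirac current $K$ of a
  Killing spinor. Null vectors span $V$ and Killing vector fields
  preserve $\tr P$, so $\tr P$ is constant and $\nabla P$ is trace-free.

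  The function $g(K,K)\geq0$ vanishes at $o$, so it has a minimum there.
  Its first derivative gives
  \[
    g(\nabla_kK,X)=-g(\nabla_XK,k)=0\qquad\text{for all }X\in T_oM.
  \]
  Thus $\nabla_kK=0$, and $\mathscr L_KP=0$ implies
  $g((\nabla_kP)k,k)=0$. A cubic form vanishing on the light cone is
  divisible by $\eta$, and if it is also trace-free it is zero. Therefore
  $\nabla P=0$ and $(M,g)$ is locally symmetric.

  Since $\nabla^2_{X,X}K=R(X,K)X$, the second derivative of $g(K,K)$ at
  $o$ gives
  \[
    g(R(X,k)X,k)\geq-g(\nabla_XK,\nabla_XK)\geq0 .
  \]
  The last inequality holds because $\nabla_XK$ is orthogonal to the null
  vector $k$. For a future null vector $X=l$, the left-hand side is
  $2g(k,l)\,g(Pk,l)$. Hence $g(Pk,l)\geq0$ for all future null $k$ and
  $l$. In other words, $P$ maps the closed future cone into itself.

  Finally, $P$ is parallel and so commutes with the curvature. Writing
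  $X\odot Y=X\otimes Y^\flat+Y\otimes X^\flat$, we have
  \[
    0=[P,R(X,Y)]=P^2X\odot Y-P^2Y\odot X .
  \]
  So every $X$ is an eigenvector of $P^2$, and $P^2$ is a scalar. As it
  preserves the cone, $P^2=\ell^2$ with $\ell\geq0$.

  If $\ell>0$, then $V=V_+\oplus V_-$ is the orthogonal sum of the
  eigenspaces of $P$ for $\pm\ell$. The space $V_+$ is Lorentzian, since
  it contains the timelike vector $\ell t+Pt$ for any future timelike
  $t$. The curvature is $\pm2\ell\,X\wedge Y$ on $V_\pm$ and has no mixed
  terms. This is the curvature of $\AdS_d\times\Sph^{4-d}$ with equal
  radii, where $d=\dim V_+$ and a one-dimensional factor is a line.

  If $\ell=0$, the image of $P$ is totally isotropic. Then either $P=0$,
  or $P=k\otimes k^\flat$ with $k$ null, the sign being fixed by the
  cone. These are the curvatures of $\RR^{1,3}$ and $\NW_4$. A locally
  symmetric space is locally determined by its curvature at a point, so
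  the proof is complete.
\end{proof}

\section{Zero curvature equations}\label{sec:flat}

We first show that $D$ is flat as soon as the space of Killing spinors
has codimension at most one. We then solve the flatness equations.

\subsection{The supersymmetry gap}

\begin{theorem}\label{thm:gap}
  The connection $D$ is flat if and only if
  \begin{equation}\label{eq:flat}
    W=0,\qquad F=0,\qquad\nabla\Phi=0,\qquad
    \Phi^*X\Phi=\tfrac12\widetilde{PX}\quad\text{for all }X.
  \end{equation}
  If $\dim\fk_{\bar1}\geq4N-1$, then $D$ is flat. For every $N$ there is
  a background with $\dim\fk_{\bar1}=4N-2$ and $D$ not flat.
\end{theorem}

\begin{proof}
  By \eqref{eq:RD}, equations \eqref{eq:flat} imply flatness. A flat
  connection has $4N$ local parallel sections. For the first two claims
  it is therefore enough to derive \eqref{eq:flat} from
  $\dim\fk_{\bar1}\geq4N-1$.

  At a given point, the values of the Killing spinors contain a
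  hyperplane $S'$, with unit normal $n$. Theorem~\ref{thm:high} gives
  $W=0$. Parts (b) and (a) of Lemma~\ref{lem:curv} then give $F=0$ and
  $T_v|_{S'}=0$. So $T_v=t_v\langle n,-\rangle$, with symmetric part
  \[
    Q_v=\Phi^*v\Phi-\tfrac12\widetilde{Pv}
       =\tfrac12\bigl(t_v\langle n,-\rangle+n\langle t_v,-\rangle\bigr).
  \]
  If $Q_v\neq0$, then its nonzero eigenvalues are simple, and its image
  has dimension at most $2$ and contains $n$. We claim that $Q=0$. This
  suffices, because a skewsymmetric map of rank at most one vanishes, so
  that $T=0$. We use the two forms of $P$ found in the proof of
  Theorem~\ref{thm:high}. We also use that the square of a skewsymmetric
  endomorphism of an even-dimensional space has eigenvalues of even
  multiplicity.

  \emph{Suppose that $\ell=0$.} In a suitable frame
  $\frac12\widetilde{Pv}=c\,v_{11}E_1$ with $c\geq0$. The form
  $\langle s,Q_vs\rangle$ vanishes on $S'$. Taking $v=E_2$ and $v=1$, we
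  get
  \[
    E_2\Phi(s)=0\qquad\text{and}\qquad|\Phi(s)|^2=c\,|E_1s|^2
    \qquad\text{for }s\in S'.
  \]
  In particular $E_2\Phi=m\langle n,-\rangle$ for some $m\in S$. If
  $E_2n=0$, then $E_2S\subset S'$, and the second equation gives
  $\Phi E_2=0$. If $E_2n\neq0$, then $m=0$, because
  $E_2\Phi E_2=m\langle E_2n,-\rangle$ is skewsymmetric. In both cases
  $\Phi=E_1\Phi E_1$ by skewsymmetry. Hence
  $Q_v=v_{11}(\Phi^*\Phi-cE_1)$ has eigenvalues of even multiplicity, and
  so it vanishes.

  \emph{Suppose that $\ell>0$}, and put $c=\ell/2$. In a suitable frame
  $\frac12\widetilde{P1}=c$ and
  $\frac12\widetilde{P\sigma_j}=\pm c\,\sigma_j$. The eigenvalues of
  $Q_1=\Phi^*\Phi-c$ have even multiplicity, so $Q_1=0$. Thus
  $J=\Phi/\sqrt c$ is an orthogonal complex structure. Each
  $Q_{\sigma_j}=c(J^*\sigma_jJ\mp\sigma_j)$ commutes or anticommutes with
  $J$. Its image is therefore zero or the plane $\Pi$ spanned by $n$ and
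  $Jn$.

  Assume $Q\neq0$. Then $Q_v$ has image $\Pi$ for all $v$ in a nonempty
  open set of traceless matrices. For such $v$ put
  $v'=\frac12\widetilde{Pv}$. We have $(v'+Q_v)^2=c^2v^2=v'^2$, since
  $v^2$ is a scalar. Hence $v'Q_v=-Q_v(v'+Q_v)$, and $v'$ preserves
  $\Pi$. These $v'$ span the traceless Hermitian matrices, which generate
  the real algebra $\Mat_2(\CC)$. That algebra has no module of real
  dimension two. This contradiction proves the claim.

  For the last statement take Minkowski space with the trivial connection
  and $\Phi(s)=is_{11}\,e_1(1,0,\dots,0)$. The constant spinors with
  $s_{11}=0$ are Killing, while the last equation in \eqref{eq:flat}
  fails.
\end{proof}

\subsection{Maximally supersymmetric backgrounds}

The last equation in \eqref{eq:flat} determines $P$. It also imposes the
algebraic condition
\begin{equation}\label{eq:quad}
  \Phi^*V\Phi\subset V,
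\end{equation}
meaning that each $\Phi^*v\Phi$ is left multiplication by a Hermitian
matrix. We solve it up to the action $\Phi\mapsto\psi^*\Phi\psi$ of the
group $\Gamma$ of Lemma~\ref{lem:Gamma}. Geometrically, $\Gamma$ accounts
for changes of frame, constant rescalings of $g$ and reversal of
orientation.

\begin{theorem}\label{thm:flat}
  A background with flat $D$ is locally determined by the value of $\Phi$
  at one point, and the values which occur are the solutions of
  \eqref{eq:quad}. Up to $\Gamma$, the nonzero solutions and their
  metrics are:
  \begin{enumerate}[label=(\Roman*)]
  \item $\Phi(s)=\epsilon\bar s$, on $\AdS_4$;
  \item $\Phi(s)=i\varphi sI_{p,q}$ with $p\geq q$, on $\RR\times\Sph^3$
    for $\varphi=1$ and on $\AdS_3\times\RR$ for $\varphi=\sigma_3$;
  \item $\Phi(s)=\bar s\Omega$ with $N$ even, on $\AdS_2\times\Sph^2$;
  \item $\Phi(s)=e_1J(e_1^Ts)$, on $\NW_4$, where $J$ is any orthogonal
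    complex structure on the real vector space underlying $\CC^N$.
  \end{enumerate}
  The family \textup{(IV)} has $\lfloor N/2\rfloor$ continuous moduli.
\end{theorem}

\begin{proof}
  Let $\Phi\neq0$ solve \eqref{eq:quad}. Then $\Phi^*\Phi$ is a positive
  semidefinite $2\times2$ matrix. If it has rank one, we may assume that
  it equals $E_1$. Then $\Phi$ vanishes on $E_2S$ and is an orthogonal
  complex structure on $E_1S$, which is (IV).

  If it has rank two, then by Lemma~\ref{lem:Gamma} either $\Phi(s)=AsU$
  or $\Phi(s)=A\bar sU$, with $A$ invertible and $U$ unitary. In the
  first case skewsymmetry reads
  $A\otimes U=-A^\dagger\otimes U^\dagger$. After moving a phase from one
  factor to the other, $U$ is Hermitian and $A$ is anti-Hermitian.
  Diagonalising both gives (II), since complex conjugation exchanges $p$
  and $q$. In the second case skewsymmetry reads
  $A\otimes U=-A^T\otimes U^T$, so one factor is symmetric and the other
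  skewsymmetric. The group $\Gamma$ acts by congruence on $A$ and by
  unitary congruence on $U$. A symmetric unitary matrix is unitarily
  congruent to $1$, and a skewsymmetric one to $\Omega$
  \cite[\S4.4]{HJ}. This gives (I) and (III).

  Conversely, in the four cases $\Phi^*v\Phi$ equals $\tilde v$,
  $\varphi v\varphi$, $\bar v$ and $v_{11}E_1$, respectively. So
  \eqref{eq:quad} holds. Comparing the resulting $P$ with the proof of
  Theorem~\ref{thm:high} identifies the metric.

  For existence, take the simply connected symmetric space with this
  curvature and the trivial $\fu(N)$ connection. Its holonomy algebra is
  spanned by the curvature operators, which act on $S$ as
  $\rho=w\Phi v\Phi-v\Phi w\Phi$. The operator
  $\Phi\rho=\Phi w\Phi v\Phi-\Phi v\Phi w\Phi$ is symmetric, which by
  \eqref{eq:action} says that $\rho\cdot\Phi=0$. Hence $\Phi$ extends to
  a parallel section, and \eqref{eq:flat} holds. Local uniqueness follows
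  from \eqref{eq:flat} as well.

  To count moduli, write $J\xi=i\xi H+J_-\xi$, with $H$ Hermitian and
  $J_-$ antilinear and skewsymmetric. The equation $J^2=-1$ says that
  $J_-$ commutes with $H$ and that $J_-^2=H^2-1$. On an eigenspace of $H$
  with eigenvalue other than $\pm1$, the map $J_-$ is thus a multiple of
  an orthogonal quaternionic structure, and these are all unitarily
  conjugate. So $J$ is classified under $\mathrm U(N)$ by the spectrum of
  $H$. This is any $N$-tuple in $[-1,1]$ whose entries other than $\pm1$
  have even multiplicity. An element of $\Gamma$ relating two solutions
  of type (IV) acts on $S/E_2S$ by a unitary or antiunitary map, so it
  can change the spectrum only by an overall sign.
\end{proof}

\begin{remark}
  For $N\geq2$ no space can be removed from Theorem~\ref{thm:high}. The
  only case not covered above is $\AdS_2\times\Sph^2$ with $N\geq3$ odd.
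  There, solution (III) for $N-1$, extended by zero, has at least
  $4N-4>2N$ Killing spinors.
\end{remark}

\section{Maximally supersymmetric filtered deformations}\label{sec:def}

We reduce the classification to a quadratic equation on $\eM$, extract
two obstructions from it, and show that there are no others. The result
is stated in Section~\ref{sec:summary}.

\subsection{Preliminaries}

Call $\mu\in\eM$ \emph{integrable} if every $\mu(\omega)$ annihilates
$\mu$, that is, if
\begin{equation}\label{eq:int}
  [\mu(\omega),\mu(\omega')]=\mu(\mu(\omega)\omega')
  \qquad\text{for all }\omega,\omega'\in\odot^2S.
\end{equation}

\begin{proposition}\label{prop:triple}
  Let $\fg$ be a filtered deformation of $V\oplus S\oplus\fh$. Then
  $\mu(s,s)t=[[s,s],t]$ defines an integrable $\mu\in\eM$ with
  $\mu(\fD)\subset\fh$ and $\fh\cdot\mu=0$. The pair $(\mu,\fh)$
  determines $\fg$, and every pair with these properties occurs.
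\end{proposition}

\begin{proof}
  We have $\fg_{\bar1}=S$ and $\fg_{\bar0}/\fh=V$, and the bracket
  $\omega\mapsto[\omega]$ of odd elements lifts $\kappa$. Hence
  $[\fD]\subset\fh$, which gives $\mu(\fD)\subset\fh$ and (M2). The
  Jacobi identity gives (M1), \eqref{eq:int} and $\fh\cdot\mu=0$. It also
  gives $[[\omega],[\omega']]=[\mu(\omega)\omega']$, whence (M3).

  For $x=(\omega,\Lambda)$ in $L=\odot^2S\oplus\fh$, put
  $\pi(x)=\kappa(\omega)$ and $\rho(x)=\mu(\omega)+\Lambda$. The map
  $x\mapsto[\omega]+\Lambda$ identifies $\fg_{\bar0}$ with
  $L/(\ker\pi\cap\ker\rho)$, because $\fh$ acts faithfully on $S$. The
  brackets are then forced to be
  \begin{equation}\label{eq:brackets}
    [s,t]=(s\odot t,0),\qquad [x,s]=\rho(x)s,\qquad
    [x,x']=\bigl(\rho(x)\omega'-\Lambda'\omega,\,[\Lambda,\Lambda']\bigr).
  \end{equation}

  Conversely, given $(\mu,\fh)$, take these as definitions. By
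  \eqref{eq:int} and $\fh\cdot\mu=0$,
  \[
    \rho([x,x'])=[\rho(x),\rho(x')],\qquad
    \pi([x,x'])=\kappa(\rho(x)\omega')-\Lambda'\cdot\pi(x).
  \]
  Both expressions are skewsymmetric, the second by (M3), and both vanish
  if $\pi(x)=0$ and $\rho(x)=0$. So the bracket descends to the quotient
  and is skewsymmetric there.

  The Jacobi identity with one odd argument is the first formula above.
  With two it is $[x,[\omega']]=[\rho(x)\omega']$, which holds by
  definition, and with three it is (M1). The first two cases imply the
  identity for three even arguments when one of them lies in $[S,S]$, and
  it is clear when all three lie in $\fh$. Finally, the kernel of $\pi$
  on the quotient is $\fh$, because $\mu(\fD)\subset\fh$. The filtration
  $\fg\supset S\oplus\fh\supset\fh$ therefore has associated graded
  superalgebra $V\oplus S\oplus\fh$.
\end{proof}

The map $\Phi\mapsto\mu^\Phi$ is injective and $\Gamma$-equivariant. For
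$\mu=\mu^\Phi$ the conditions on $\fh$ thus read
\begin{equation}\label{eq:sandwich}
  \fh_{\min}:=\gamma^\Phi(\fD)\ \subset\ \fh\ \subset\
  \fh_{\max}:=\{\Lambda\in\fp_0\mid\Lambda\cdot\Phi=0\}.
\end{equation}
We denote the resulting deformation by $\fg(\Phi,\fh)$.

\subsection{The obstructions}

\begin{lemma}\label{lem:obs1}
  If $\mu^\Phi$ is integrable, then $\Phi$ satisfies \eqref{eq:quad}.
\end{lemma}

\begin{proof}
  Choose a linear section $v\mapsto\omega_v$ of $\kappa$ and put
  $\gamma_v=\gamma^\Phi(\omega_v)$, so that
  $\mu^\Phi(\omega_v)=\gamma_v-v\Phi$. By \eqref{eq:int}, and
  \eqref{eq:alpha} with $\alpha=0$,
  \[
    [\gamma_v-v\Phi,\gamma_w-w\Phi]\equiv
    -(\gamma_v\cdot w-\gamma_w\cdot v)\Phi\pmod{\fp_0}.
  \]
  By \eqref{eq:action} we have
  $[\gamma_v,w\Phi]=(\gamma_v\cdot w)\Phi+w(\gamma_v\cdot\Phi)$. So the
  congruence becomes
  \[
    vT_w-wT_v\in\fp_0,\qquad\text{where now}\quad
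    T_w=\gamma_w\cdot\Phi+\Phi w\Phi .
  \]
  By Lemma~\ref{lem:curv}(b), $vT_w-wT_v$ commutes with right
  multiplication by every complex $N\times N$ matrix.
  Lemma~\ref{lem:curv}(a), applied to the commutators, shows that $T_w$
  does too. Hence $T_w$ is left multiplication by a $2\times2$ matrix.
  Its symmetric part $\Phi w\Phi$ is then left multiplication by a
  Hermitian matrix.
\end{proof}

\begin{lemma}\label{lem:obs2}
  Let $N\neq2$ and let $\Phi$ be of type \textup{(IV)}. If
  $\gamma^\Phi(\fD)\cdot\Phi=0$, then up to $\mathrm U(N)$ either
  $J\xi=i\xi I_{p,q}$, or $N$ is even and $J\xi=\bar\xi\Omega$.
\end{lemma}

\begin{proof}
  Write $J\xi=i\xi H+J_-\xi$ as in the proof of Theorem~\ref{thm:flat}.
  If $J_-=0$ we are in the first case, so assume $J_-\neq0$. Put
  $(\zeta,\xi)=\zeta\xi^\dagger$, and note that $(\xi,J_-\xi)=0$ because
  $J_-$ is antilinear and skewsymmetric. For $s=e_1\xi$, the element
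  $\gamma^\Phi(s,s)$ acts on the first row $\zeta$ of a spinor by
  \[
    m(\xi)\zeta=(\xi,J\xi)\zeta-(\zeta,J\xi)\xi+(\zeta,\xi)J\xi .
  \]
  Spinors $e_1\xi$ and $e_1\xi'$ with $|\xi|=|\xi'|$ have the same Dirac
  current. By hypothesis, $m(\xi)-m(\xi')\in\fu(N)$ then commutes with
  $J$, and hence with both $H$ and $J_-$. Taking $\xi'=i\xi$, the same is
  true of
  \[
    m_-(\xi):\zeta\mapsto(\zeta,\xi)J_-\xi-(\zeta,J_-\xi)\xi .
  \]

  Let $\xi$ be an eigenvector of $H$ with $J_-\xi\neq0$. Suppose that
  $\zeta$ is a unit eigenvector with a different eigenvalue. Then
  $m_-(\xi+\zeta)\zeta=J_-\xi+J_-\zeta$ does not lie in the eigenspace of
  $\zeta$, which is a contradiction. So $H=c$ is a scalar and $J_-$ is a
  multiple of a quaternionic structure. In particular $N$ is even, so
  $N\geq4$.

  Now $(m-m_-)(\xi)\zeta=ic\,(2(\zeta,\xi)\xi-|\xi|^2\zeta)$. If
  $c\neq0$, the differences of these maps for unit vectors span
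  $\fsu(N)$. But the commutant of $J_-$ in $\fu(N)$ is $\fusp(N)$, of
  dimension $\frac12N(N+1)<N^2-1$. Hence $c=0$, which is the second case.
\end{proof}

For $N\neq2$, Theorem~\ref{thm:flat} and these two lemmas leave the
following nonzero candidates:
\begin{align}
  \Phi(s)&=i\varphi sI_{p,q}, &
    &\varphi\in\{1,\sigma_3,E_1\},\quad p\geq q,\label{eq:lin}\\
  \Phi(s)&=f\bar sU, &
    &(f,U)\in\{(\epsilon,1),\,(1,\Omega),\,(E_1,\Omega)\}.\label{eq:anti}
\end{align}

\subsection{Integrability of the remaining deformations}

\begin{proposition}\label{prop:exist}
  For each $\Phi$ in \eqref{eq:lin} and \eqref{eq:anti}, and all
  $s\in S$,
  \begin{equation}\label{eq:closure}
    \gamma^\Phi(s,s)\cdot\Phi=0\qquad\text{and}\qquad
    \Phi^*(ss^\dagger)\Phi=\Phi(s)\Phi(s)^\dagger .
  \end{equation}
  Moreover, $\mu^\Phi$ is integrable.
\end{proposition}

\begin{proof}
  Write $v=ss^\dagger$ and $\gamma^\Phi(s,s)=(A,a)$. In case
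  \eqref{eq:lin}, with $I=I_{p,q}$,
  \begin{equation}\label{eq:glin}
    A=-isIs^\dagger\varphi,\qquad
    a=-i(Is^\dagger\varphi s+s^\dagger\varphi sI).
  \end{equation}
  So $A^\dagger\varphi+\varphi A=0$ and $aI=Ia$, which gives the first
  identity. Both sides of the second equal $\varphi v\varphi$. In case
  \eqref{eq:anti} the matrices $f$ and $U$ are real, with $f^T=\mp f$ and
  $U^T=\pm U=U^{-1}$. Then
  \begin{equation}\label{eq:ganti}
    A=-sUs^Tf,\qquad a=-Us^Tfs-s^\dagger f\bar sU .
  \end{equation}
  So $A^\dagger f+f\bar A=0$ and $Ua=\bar aU$, which gives the first
  identity. Both sides of the second equal $f\bar vf^T$.

  For a complex $4\times N$ matrix $X$ put
  $X^\sharp=X^\dagger\left(\begin{smallmatrix}0&-1_2\\1_2&0\end{smallmatrix}\right)$
  and
  \[
    \widehat\mu(X,X)Z=XX^\sharp Z-ZX^\sharp X .
  \]
  This is the triple product of the superconformal algebra $\fu(2,2|N)$.
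  It is equivariant under $\mathrm U(2,2)\times\mathrm U(N)$, and
  $(XX^\sharp,X^\sharp X)$ lies in the Lie algebra of that group. Hence
  $\widehat\mu$ satisfies \eqref{eq:int}.

  Let $X_s=\binom{s}{\Phi(s)}$, so that $X_s^\sharp X_t=h(s,t)$. The
  upper block of $\widehat\mu(X_s,X_s)X_t$ is $\mu^\Phi(s,s)t$. By
  \eqref{eq:closure}, the lower block is
  \[
    \Phi(s)\Phi(s)^\dagger t-\gamma^\Phi(s,s)^*\Phi(t)
    =-\Phi v\Phi(t)+\Phi\bigl(\gamma^\Phi(s,s)t\bigr)
    =\Phi\bigl(\mu^\Phi(s,s)t\bigr).
  \]
  So the graph of $\Phi$ is closed under $\widehat\mu$, and the induced
  triple product is $\mu^\Phi$. It therefore inherits \eqref{eq:int}.
\end{proof}

These deformations are Killing superalgebras. Let $M$ be the simply
connected symmetric background attached to $\Phi$ by
Theorem~\ref{thm:flat}. Let $\fk_{\bar0}$ be the Lie algebra of operators
$\nabla_K+\Lambda$ on $S(M)$, where $K$ is a Killing vector field,
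$\Lambda=(-\nabla K,a)$ with $a\in\fu(N)$ constant, and
$\Lambda\cdot\Phi=0$. These are the sums of a spinorial Lie derivative
and a constant R-symmetry which preserve $\Phi$. In particular, they act
on $\fk_{\bar1}$.

\begin{proposition}\label{prop:KSA}
  For $\Phi$ as in \eqref{eq:lin} or \eqref{eq:anti}, the bracket
  \begin{equation}\label{eq:KSA}
    [\varepsilon,\varepsilon]=\nabla_{\kappa(\varepsilon,\varepsilon)}
    +\gamma^\Phi(\varepsilon,\varepsilon)
  \end{equation}
  makes $\fk_{\bar0}\oplus\fk_{\bar1}$ a Lie superalgebra isomorphic to
  $\fg(\Phi,\fh_{\max})$.
\end{proposition}

\begin{proof}
  Let $\varepsilon\in\fk_{\bar1}$ and $\chi=\Phi(\varepsilon)$. By
  \eqref{eq:flat},
  $\nabla_X(\chi^\dagger\varepsilon)
  =\frac12\varepsilon^\dagger\widetilde{PX}\varepsilon-\chi^\dagger X\chi$.
  This is Hermitian, so $h=h(\varepsilon,\varepsilon)$ is constant. Hence
  so is the $\fu(N)$-component $h-\frac14\tr h$ of
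  $\gamma^\Phi(\varepsilon,\varepsilon)$. With \eqref{eq:nablaK} and
  \eqref{eq:closure}, this shows that \eqref{eq:KSA} lies in
  $\fk_{\bar0}$.

  The operator \eqref{eq:KSA} acts on Killing spinors as
  $\mu^\Phi(\varepsilon,\varepsilon)$, so it annihilates $\varepsilon$.
  The other Jacobi identities hold because $\fk_{\bar0}$ is a Lie algebra
  of operators preserving $\nabla$, $\kappa$ and $\Phi$.

  An element of $\fh_{\max}$ preserves $P$, and so the curvature, at a
  point $o$. It therefore extends to an infinitesimal symmetry of $M$
  fixing $o$, which preserves the parallel section $\Phi$. Evaluation at
  $o$ thus exhibits $\fk_{\bar0}\oplus\fk_{\bar1}$ as a filtered
  deformation with data $(\mu^\Phi,\fh_{\max})$, and
  Proposition~\ref{prop:triple} applies.
\end{proof}

\begin{remark}
  Let $N\geq3$ and consider a plane wave of type (IV) which is not
  equivalent to one in \eqref{eq:lin} or \eqref{eq:anti}. It has $4N$
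  Killing spinors. By Lemma~\ref{lem:obs2}, however, the operator
  \eqref{eq:KSA} fails to preserve $\Phi$ for some $\varepsilon$, and
  $\mu^\Phi$ is not integrable.
\end{remark}

\subsection{Summary}\label{sec:summary}

Let $\fh_\varphi=\{A\in\fsl(2,\CC)\mid A^\dagger\varphi+\varphi A=0\}$.
Put $\fl=0$ if $q=0$, and otherwise
\[
  \fl=\Bigl\{\bigl(iv\varphi,\ i\tr(v\varphi)
  \diag(\tfrac1p1_p,\tfrac1q1_q)\bigr)\Bigm|v\in V\Bigr\}\subset\fp_0 .
\]

\begin{theorem}\label{thm:final}
  Let $N\neq2$. Up to isomorphism, the nontrivial maximally
  supersymmetric filtered deformations of graded subalgebras of $\fp$ are
  the superalgebras $\fg(\Phi,\fh)$, where $\Phi$ is in the list below
  and $\fh$ is any subalgebra with
  $\fh_{\min}\subset\fh\subset\fh_{\max}$.
  \begin{enumerate}
  \item $\Phi(s)=\epsilon\bar s$, with
    $\fh_{\min}=\fh_{\max}=\fso(V)\oplus\fso(N)$. The geometry is
    $\AdS_4$.
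  \item $\Phi(s)=i\varphi sI_{p,q}$, where $p+q=N$ and $p\geq q\geq0$,
    with
    \[
      \fh_{\min}=\fl\oplus\fsu(p)\oplus\fsu(q),\qquad
      \fh_{\max}=\fh_\varphi\oplus\fu(p)\oplus\fu(q).
    \]
    Here $\varphi$ is $1$, $\sigma_3$ or $E_1$, and the geometry is
    $\RR\times\Sph^3$, $\AdS_3\times\RR$ or $\NW_4$, respectively.
  \item $\Phi(s)=\bar s\Omega$ for $N$ even, with
    $\fh_{\min}=\fh_{\max}=\CC\epsilon\oplus\fusp(N)$. The geometry is
    $\AdS_2\times\Sph^2$.
  \item $\Phi(s)=E_1\bar s\Omega$ for $N$ even, with
    $\fh_{\min}=\CC\epsilon E_1\oplus\fusp(N)$ and
    $\fh_{\max}=\fh_{\min}+\RR(iE_2,0)$. The geometry is $\NW_4$.
  \end{enumerate}
  The Killing superalgebra $\fg(\Phi,\fh_{\max})$ is
  $V\oplus S\oplus\fh_{\max}$, with $\fh_{\max}$ acting as in $\fp$ and
  \begin{equation}\label{eq:final}
    [s,s]=\kappa(s,s)+\gamma^\Phi(s,s),\qquad [v,s]=-v\Phi(s),\qquad
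    [v,w]=v\Phi w\Phi-w\Phi v\Phi\in\fh_{\max}.
  \end{equation}
  It contains $\fg(\Phi,\fh)$ as the subalgebra $\fh+[S,S]+S$. Two
  deformations in the list are isomorphic as filtered Lie superalgebras
  if and only if they have the same $\Phi$ and their subalgebras $\fh$
  are conjugate under the stabiliser of $\Phi$ in $\Gamma$.
\end{theorem}

\begin{proof}
  By Propositions~\ref{prop:H22} and~\ref{prop:triple}, the deformations
  are the $\fg(\Phi,\fh)$ with $\mu^\Phi$ integrable and $\fh$ as in
  \eqref{eq:sandwich}. The trivial ones are those with $\Phi=0$. A
  filtered isomorphism induces a graded automorphism of $\fp_-$, which
  lies in $\Gamma$ by Lemma~\ref{lem:Gamma}, and this carries one pair
  $(\mu,\fh)$ to the other. Conversely, pairs related by $\Gamma$ give
  isomorphic deformations by \eqref{eq:brackets}.

  By Lemma~\ref{lem:obs1}, Theorem~\ref{thm:flat}, Lemma~\ref{lem:obs2}
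  and Proposition~\ref{prop:exist}, the nonzero $\Phi$ with $\mu^\Phi$
  integrable are, up to $\Gamma$, those listed. They are inequivalent.
  Indeed, $\Gamma$ preserves linearity and antilinearity of $\Phi$, the
  rank and symmetry of $f$, and the signatures of $\varphi$ and $I_{p,q}$
  up to sign.

  Each $\Phi$ is a tensor product of two matrices. A pair $(A,a)$ with
  $A$ traceless annihilates it exactly when $A$ and $a$ rescale the two
  factors by opposite amounts. Now $A$ cannot rescale an invertible
  factor, $a$ cannot rescale $I_{p,q}$, and $a$ can rescale $\Omega$ only
  by an imaginary number. This gives $\fh_{\max}$ in each case.

  We next compute $\fh_{\min}$. In case \eqref{eq:anti} we have
  $\gamma^\Phi(is,is)=-\gamma^\Phi(s,s)$ and
  $\kappa(is,is)=\kappa(s,s)$. So $\fh_{\min}$ is the span of all the
  elements \eqref{eq:ganti}. In (1), spinors of rank one give $a=0$ and
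  span $\fso(V)$, and for general $s$ the $a$ span $\fso(N)$. In (3) and
  (4), spinors of rank one give $A=0$ and span $\fusp(N)$, and for
  general $s$ the $A$ span $\CC\epsilon f$.

  In case \eqref{eq:lin}, formula \eqref{eq:glin} shows that $\kappa$ and
  $\gamma^\Phi$ factor through the summand
  $V\otimes(i\fu(p)\oplus i\fu(q))$ of $\odot^2S$. Its trace-free part
  lies in $\fD$ and maps onto $\fsu(p)\oplus\fsu(q)$. Its trace part
  records the Dirac currents $v_+$ and $v_-$ of the first $p$ and the
  last $q$ columns. It meets $\fD$ in the subspace $v_++v_-=0$, which
  maps onto $\fl$.

  Finally, $\gamma^\Phi$ takes values in $\fh_{\max}$ by
  \eqref{eq:closure}. We may therefore embed $V$ in
  $\fg(\Phi,\fh_{\max})$ by
  $\kappa(\omega)\mapsto(\omega,-\gamma^\Phi(\omega))$. Then
  \eqref{eq:brackets} becomes \eqref{eq:final}, the $V$-component of
  $[v,w]$ being $\alpha(v,w)=0$.
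\end{proof}

There are $1+3(\lfloor N/2\rfloor+1)$ entries in (1) and (2), and two
more for even $N$. For example, there are $7$ for $N=3$, $12$ for $N=4$
and $18$ for $N=8$. For $N\geq3$ every $\fh_{\min}$ contains a nonzero
subalgebra of $\fu(N)$. This settles the problem of \cite{dMFS} in its
original form, without R-symmetry.

\begin{corollary}
  If $N\geq3$ and $\fh\subset\fso(V)$, then $V\oplus S\oplus\fh$ has no
  nontrivial filtered deformation.
\end{corollary}

\begin{remark}
  By the proof of Proposition~\ref{prop:exist}, $\fg(\Phi,\fh_{\min})$ is
  a quotient of the subalgebra of $\fu(2,2|N)$ generated by the graph of
  $\Phi$. For invertible $\Phi$ these subalgebras are familiar. In (1)
  and (3) the graph is the fixed set of a product of two real,
  respectively quaternionic, structures. It generates $\fosp(N|4)$,
  respectively $\fosp(4^*|N)$. In (2) the graphs of $\pm i\varphi$ split
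  $\CC^{2,2}$ orthogonally. One obtains $\fsu(2|p)\oplus\fsu(2|q)$ for
  $\varphi=1$ and $\fsu(1,1|p)\oplus\fsu(1,1|q)$ for $\varphi=\sigma_3$,
  the second summand being absent if $q=0$.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

We have classified the maximally supersymmetric filtered deformations in
four dimensions for all $N\neq2$, with R-symmetry, and realised each of
them on a symmetric space. Apart from the choice of isotropy algebra the
list is finite. In particular, the squashed and warped geometries found
for $N=2$ in \cite{BIL} have no counterpart for $N\geq3$. For our Killing
spinor equation no new metric appears even if one asks only for more than
half of the supersymmetry. For $N\geq3$, unlike $N=1$, flatness of the
connection $D$ is strictly weaker than integrability of the corresponding
deformation, and the two conditions differ only on $\NW_4$.

Two questions are not addressed here. Theorem~\ref{thm:high} determines
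the metric of a highly supersymmetric background, but it does not
classify the possible $\Phi$ and $F$, nor the deformations of odd
dimension less than $4N$. Also, conformal supergravity with $N=3$ or
$N=4$ has auxiliary fields which do not appear in $H^{2,2}(\fp_-,\fp)$.
Our geometric theorems make no claim about backgrounds in which those
fields enter the Killing spinor equation.

\appendix

\section{Conventions and spinorial linear algebra}

\subsection{Conventions}

The letters $u,u'$ denote columns in $\CC^2$, with standard basis
$e_1,e_2$. The letter $\lambda$ denotes a row in $\CC^2$, and $\xi,\zeta$
denote rows in $\CC^N$. We write $\sigma_j$ for the Pauli matrices, and
\[
  E_j=e_je_j^T,\qquad
  \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
  u^\perp=u^T\epsilon,\qquad I_{p,q}=\diag(1_p,-1_q).
\]
Thus $u^\perp u=0$. For even $N$ we put
$\Omega=\diag(\epsilon,\dots,\epsilon)$, with stabiliser
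$\fusp(N)\subset\fu(N)$.

Endomorphisms of $S$ are real-linear and act on tensors as derivations.
The star denotes the adjoint for
$\langle s,t\rangle=\operatorname{Re}\tr(s^\dagger t)$. This inner
product is not Lorentz invariant; it serves to identify $S^*$ with $S$ in
a chosen frame. We identify a $2\times2$ matrix with the endomorphism of
left multiplication by it. Invariantly, $\Phi$ maps $S$ to $S^*$, and
$v\in V$ maps $S^*$ to $S$ by Clifford multiplication.

We regard $\fp_0$ as a subalgebra of $\End S$. In a pair $(A,a)$ we allow
$A$ to have imaginary trace, with the understanding that $(i,i)=0$, in
agreement with \eqref{eq:poincare}. An element $\Lambda\in\fp_0$ acts on
$V$ and on $\wedge^2S^*$ by
\begin{equation}\label{eq:action}
  \Lambda\cdot v=\Lambda v+v\Lambda^*,\qquad
  \Lambda\cdot\Phi=-\Lambda^*\Phi-\Phi\Lambda .
\end{equation}

The adjugate $\tilde v=\tr v-v$ satisfies
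$v\tilde w+w\tilde v=2\eta(v,w)$. It follows that the element
$v\wedge w:z\mapsto\eta(w,z)v-\eta(v,z)w$ of $\fso(V)$ acts on $S$ as
\begin{equation}\label{eq:wedge}
  \tfrac14(v\tilde w-w\tilde v)=\tfrac12\bigl(v\tilde w-\eta(v,w)\bigr).
\end{equation}

\subsection{Three lemmas}

\begin{lemma}\label{lem:bilinear}
  If $b:\CC^2\times\CC^2\to\CC^2$ is bilinear and $u^\perp b(u,u)=0$ for
  all $u$, then $b(u,u')=u\,p(u')+u'q(u)$ for unique linear forms $p$ and
  $q$.
\end{lemma}

\begin{proof}
  The map $b\mapsto u^\perp b(u,u)$ sends an eight-dimensional space onto
  the four-dimensional space of binary cubics. The pairs $(p,q)$ inject
  into its kernel, and so fill it.
\end{proof}

\begin{lemma}\label{lem:curv}
  \textup{(a)} If $\chi:V\to S$ is linear and $v\chi_w=w\chi_v$ for all
  $v,w$, then $\chi=0$.

  Let $(A,a)$ be a two-form on $V$ with values in
  $\fsl(2,\CC)\oplus\fu(N)$, and let $T:V\to\End S$ be linear. Suppose
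  that
  \[
    A(v,w)s-s\,a(v,w)=vT_ws-wT_vs
  \]
  for all $v,w\in V$ and all $s$ in a real subspace $S'\subset S$.

  \textup{(b)} If $S'+iS'=S$, then $a$ takes values in the scalar
  matrices, and $a=0$ if $A=0$.

  \textup{(c)} If $\dim S'>2N$ and $A$ is a Weyl tensor, then $A=0$.
\end{lemma}

\begin{proof}
  For (a), taking $v=1$ gives $\chi_w=w\chi_1$. Then
  $[\sigma_1,\sigma_2]\chi_1=0$, so $\chi_1=0$.

  For the rest, fix $s\in S'$ and extend both sides complex-bilinearly to
  $v,w\in V_\CC=\Mat_2(\CC)$, using the complex structure of $S$. Take
  $v=ue_1^T$ and $w=ue_2^T$, and write $A(u)$ and $a(u)$ for the values
  of $A$ and $a$. Multiplying by $u^\perp$ kills the right-hand side, so
  \begin{equation}\label{eq:alphaplane}
    u^\perp A(u)\,s=u^\perp s\,a(u).
  \end{equation}

  In case (b) this holds for all $s\in S$. It shows that every row is an
  eigenvector of $a(u)$, with eigenvalue zero if $A=0$. The bivectors
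  $ue_1^T\wedge ue_2^T$ and their conjugates span $\wedge^2V_\CC$, so a
  real two-form vanishing on all of them is zero. Applying this to the
  components of $a$ proves (b).

  In case (c), $S'$ contains a nonzero $s=u\xi$ for each $u\neq0$, by
  dimension. Then \eqref{eq:alphaplane} gives $u^\perp A(u)u=0$. Up to a
  constant this quartic is the Weyl spinor $\Psi(u,u,u,u)$, which
  determines a real Weyl tensor \cite[\S4.6]{PR}.
\end{proof}

\begin{lemma}\label{lem:Gamma}
  Let $\Gamma$ be the group of maps $s\mapsto AsU$ and
  $s\mapsto A\bar sU$, with $A\in\mathrm{GL}(2,\CC)$ and
  $U\in\mathrm U(N)$. For an invertible $\psi\in\End S$ the following are
  equivalent: \textup{(i)} $\psi\in\Gamma$; \textup{(ii)} $\psi$ extends
  to a graded automorphism of $\fp_-$; \textup{(iii)}
  $\psi^*V\psi\subset V$.
\end{lemma}

\begin{proof}
  Clearly (i) implies (ii). The quadratic forms
  $\langle s,vs\rangle=\tr(v\kappa(s,s))$ are exactly those which factor
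  linearly through $\kappa$, so (ii) implies (iii).

  Assume (iii). The bijection $v\mapsto\psi^*v\psi$ of $V$ preserves rank
  and positivity, and hence the future light cone. It is thus a positive
  multiple of an orthochronous Lorentz transformation, of the form
  $v\mapsto A^\dagger vA$ or $v\mapsto\overline{A^\dagger vA}$. Composing
  $\psi$ with an element of $\Gamma$, we may assume that $\psi^*v\psi=v$
  for all $v$. Then $\psi$ is orthogonal and commutes with $V$, and so
  with the real algebra $\Mat_2(\CC)$ which $V$ generates. It is
  therefore right multiplication by a unitary matrix.
\end{proof}

\end{document}
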